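\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathcal{L}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\GG}{\mathbb{G}_\Omega}
\newcommand{\Dc}{D^\alpha_t}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf Time-Fractional Porous Medium Type Equations:\\ Smoothing and Sharp Decay by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the $L^p$--$L^\infty$ smoothing effect and of the sharp decay rate $t^{-\alpha/m}$ found by Bonforte, Gualdani and Ibarrondo for the equation $\Dc u=-\A u^m$ on a bounded domain. Here $\Dc$ is the Caputo derivative and $\A$ is a local or nonlocal diffusion operator. Both results follow from a two-sided pointwise bound for $t^\alpha u^m$ in terms of Green potentials, whose constants depend only on $\alpha$.

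The bound is proved by one induction on the steps of an implicit scheme. The induction is the same for every $m>0$, including $m=1$. It needs no B\'enilan--Crandall estimate, no fractional chain rule and no theory of fractional ODEs. We also recover the comparison principle, the boundary estimates and the Global Harnack Principle, the last one without any restriction on $m$.
\end{abstract}

\tableofcontents

\section{Introduction}

A fluid moving through a porous material may stay trapped in the pores for long periods, and then its present flow depends on its whole history. A standard way to model this, see \cite{Caputo,Plo}, is to replace the time derivative by the Caputo derivative of order $\alpha\in(0,1)$,
\[
\Dc u=\frac{\rm d}{{\rm d}t}\big[k*(u-u_0)\big],\qquad k(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},
\]
where $*$ is the convolution on $(0,t)$. With a density dependent diffusion one arrives at
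\begin{equation}\tag{CPME}\label{CPME}
\Dc u=-\A u^m\quad\text{in }(0,\infty)\times\Omega,\qquad u(0)=u_0 .
\end{equation}
Here $m>0$, $u^m$ stands for $|u|^{m-1}u$, and the operator $\A$ includes the zero Dirichlet condition.

Bonforte, Gualdani and Ibarrondo \cite{BGI} showed that solutions with sufficiently integrable data become bounded at once. They also showed that all $L^q$ norms of a nontrivial nonnegative solution decay exactly like $t^{-\alpha/m}$. The purpose of this paper is to prove their theorems more simply. The only result on \eqref{CPME} that we quote is its well-posedness, which is due to Akagi \cite{Akagi} and to Li and Liu \cite{LiLiu}. Let us describe what changes.

\medskip
\noindent\textbf{Smoothing effects and boundary estimates.}
The proof in \cite{BGI} has three stages. A comparison principle is obtained from a discrete weighted $L^1$ contraction. Scaling then gives time monotonicity formulae of B\'enilan--Crandall type \cite{BC}. These are inserted into an integral identity, separately for $m<1$ and $m>1$, while $m=1$ is excluded.

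We estimate the Green potential $Gu=\A^{-1}u$ directly. Formally, $z=-t\,\partial_tGu$ satisfies
\[
\Dc z=\alpha u^m+t\,\partial_t(u^m),\qquad u^m=k*(z/t).
\]
The term $t\,\partial_t(u^m)$ is nonpositive wherever $\A z>0$. So, by a maximum principle, a bound $u^m\le Ak\,Gu_0$ should give $0\le z\le A\,Gu_0$. The second identity then returns the bound on $u^m$ with $A$ replaced by $C_\alpha A^\alpha$, which is smaller than $A$ when $A$ is large. This computation is only a guide. For the Gr\"unwald--Letnikov scheme it becomes an exact identity, in which the term $\alpha u^m$ is evaluated at the \emph{previous} step. The circular argument thus turns into an induction, Proposition \ref{prop:key}.

\medskip
\noindent\textbf{Optimal long time behaviour.}
The lower bound in \cite{BGI} requires regularized kernels, a comparison theorem for fractional ODEs, and the asymptotics of three such equations. The Global Harnack Principle there also uses positive solutions of a Lane--Emden problem. None of this is needed here. The inequality $z\ge0$, which the induction provides anyway, gives a pointwise lower bound, and we integrate it against the first eigenfunction. For the Global Harnack Principle a barrier that is constant in time is enough.

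\medskip
\noindent\textbf{Related results.}
Estimating solutions through their potentials is the Green function method of Bonforte and V\'azquez \cite{BV}. From \cite{BGI} we take the form of the upper bound in \eqref{eq:main}, proved there for $m\ne1$ with a constant depending on $m$. We also take from \cite{BGI} the idea of applying Kato's inequality to a discretized problem. The domination principle of Lemma \ref{lem:dom} is classical in potential theory \cite{Landkof}, and the scheme is the simplest convolution quadrature \cite{Lubich}. Commuting a fractional derivative with multiplication by $t$ is a familiar device for linear equations, see for instance \cite{MMAK}.

The work closest to our induction is that of Ignat \cite[Theorem 1.2]{Ignat} on a time-fractional convection--diffusion equation on the line. He bounds the time increments of the solution in $L^1$ without any homogeneity of the operator, and deduces that the diffusion--convection term is $O(t^{-\alpha})$ in $L^1$. Our pair of estimates \eqref{eq:claim} is a pointwise counterpart of his, for potentials, and his constant solves an equation of the same type as ours.

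For the scalar linear equation, our lower bound is the known inequality $E_\alpha(-r)\ge(1+\Gamma(1-\alpha)r)^{-1}$ for the Mittag-Leffler function; see Vergara and Zacher \cite{VZ}, who also found the rate $t^{-\alpha/m}$ for the nonlinear ODE. For $\A=-\Delta$, Kametaka and Kawakami \cite{KK} developed an $L^1$ theory with comparison and non-extinction. For the same operator, Kametaka \cite{Kam} proved that $u^m(t)/k(t)\to Gu_0$ as $t\to\infty$, so the lower bound in \eqref{eq:main} is asymptotically exact.

\subsection{Main theorems}

The setting is that of \cite{BGI}. Let $\Omega\subset\mathbb R^N$ be a bounded smooth domain, $s\in(0,1]$ and $N>2s$. Let $\A$ be a positive self-adjoint operator on $L^2(\Omega)$ whose inverse is
\begin{equation}\tag{G1}\label{G1}
Gf(x)=\int_\Omega\GG(x,y)f(y)\dy,\qquad 0\le\GG(x,y)\le\frac{C}{|x-y|^{N-2s}} .
\end{equation}
Let $\lambda_1$ be its first eigenvalue and $\Phi_1>0$ the first eigenfunction. We assume the weak Kato inequality: for convex $h\in C^1(\mathbb R)$ with $h(0)=0$,
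\begin{equation}\tag{K}\label{K}
\lambda_1\int_\Omega h(w)\,\Phi_1\dx\le\int_\Omega h'(w)\,\A w\,\Phi_1\dx .
\end{equation}
The left side is $\int_\Omega\A[h(w)]\Phi_1\dx$. We need \eqref{K} only for $w=Gg$ with $g$ bounded. Assumptions \eqref{G1} and \eqref{K} are in force throughout, and $m>0$ is arbitrary. We write $H$ for the form domain of $\A$, $H^*$ for its dual, and $X=L^{1+m}(\Omega)\cap H^*$.

\begin{definition}
An \emph{$H^*$-solution} with datum $u_0\in X$ is a function $u$ with values in $X$ such that, for every $T>0$:
\begin{enumerate}
\item[i)] $u\in L^2(0,T;H^*)$ and $u^m\in L^2(0,T;H)$;
\item[ii)] $k*(u-u_0)$ belongs to $W^{1,2}(0,T;H^*)$ and vanishes at $t=0$;
\item[iii)] $\Dc u=-\A u^m$ in $H^*$ for a.e.\ $t\in(0,T)$.
\end{enumerate}
\end{definition}

Below, $u$ is always the $H^*$-solution with datum $u_0$, and inequalities between functions on $\Omega$ hold almost everywhere.

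\begin{theorem}[Comparison and time monotonicity]\label{thm:comp}
If $u_0,\tilde u_0\in X$ and $u_0\le\tilde u_0$, then the corresponding solutions satisfy $u(t)\le\tilde u(t)$ for all $t>0$. If $u_0\ge0$, then $u\ge0$, and $t\mapsto t^{\alpha/(m-1)}u(t)$ is nondecreasing for $m>1$ and nonincreasing for $m<1$.
\end{theorem}

The time monotonicity is stated for completeness and is never used. The central estimate is the following.

\begin{theorem}[Two-sided pointwise estimate]\label{thm:main}
Let $A=\big(3/(1-\alpha)^2\big)^{1/(1-\alpha)}$. If $0\le u_0\in X$, then for all $t>0$
\begin{equation}\label{eq:main}
k(t)\,\big(Gu_0-Gu(t)\big)\le u^m(t)\le A\,k(t)\,Gu_0 .
\end{equation}
\end{theorem}

The next three statements contain Theorems 1.4--1.7 of \cite{BGI}. Their constants depend on $\alpha,m,p,\Omega$ and $\A$; any dependence on the datum is indicated.

\begin{theorem}[$L^p$--$L^\infty$ smoothing effect]\label{thm:smooth}
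Let $u_0\in L^p(\Omega)\cap H^*$, of any sign, with $p\ge1+m$ and $p>\frac N{2s}$. Then
\[
\|u(t)\|_\infty\le\kappa\,\|u_0\|_p^{1/m}\,t^{-\alpha/m}\qquad\forall t>0 .
\]
\end{theorem}

For the boundary behaviour, let $\delta(x)={\rm dist}(x,\partial\Omega)$ and assume that, for some $\gamma\in(0,1]$ and $c,C>0$,
\begin{equation}\tag{G2}\label{G2}
c\,\delta(x)^\gamma\delta(y)^\gamma\le\GG(x,y)\le\frac{C}{|x-y|^{N-2s}}
\Big(\frac{\delta(x)^\gamma}{|x-y|^\gamma}\wedge1\Big)\Big(\frac{\delta(y)^\gamma}{|x-y|^\gamma}\wedge1\Big).
\end{equation}

\begin{theorem}[Boundary behaviour and Global Harnack Principle]\label{thm:bdry}
Assume \eqref{G2} with $\gamma<2s$. Let $u_0\in L^p(\Omega)\cap H^*$ with $p\ge1+m$ and $p>\frac N{2s-\gamma}$. Then
\[
|u(t)|^m\le\kappa\,\|u_0\|_p\,t^{-\alpha}\,\delta^\gamma\qquad\forall t>0 .
\]
If moreover $u_0\ge a\,\delta^{\gamma/m}$ for some $a>0$, then $u^m(t)\ge c_0\,\delta^\gamma/(1+t^\alpha)$ for all $t>0$, where $c_0>0$ depends on $a$.
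\end{theorem}

\begin{theorem}[Sharp time decay]\label{thm:decay}
Let $u_0$ be as in Theorem \ref{thm:smooth}, nonnegative and not identically zero. Then for all $1\le q\le\infty$
\[
\frac{c_0}{1+t^{\alpha/m}}\le\|u(t)\|_q\le\frac{c_1}{t^{\alpha/m}}\qquad\forall t>0,
\]
where $c_1$ depends on $\|u_0\|_p$, and $c_0>0$ depends on $\|u_0\|_p$ and $\int_\Omega u_0\Phi_1\dx$.
\end{theorem}

\begin{remark}
We have made explicit two points that are implicit in the statements of \cite{BGI}.

First, $\Phi_1>0$ a.e. This is used in the proof of \cite[Corollary 2.5]{BGI}, and \eqref{K} says nothing about a set on which $\Phi_1$ vanishes. It holds whenever $\GG>0$ a.e., in particular under \eqref{G2}.

Second, $c_0$ in Theorem \ref{thm:decay} depends on $\int_\Omega u_0\Phi_1\dx$, as it does in \cite[Proposition 5.2]{BGI}. The norm $\|u_0\|_p$ alone cannot suffice. Indeed, if $\|u_0\|_p=1$ and $\|u_0\|_1\to0$, then $u(t)$ stays bounded and $\|u^m(t)\|_1\to0$ by \eqref{eq:main}.
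\end{remark}

\subsection{Functional setting}

By \eqref{G1}, $G$ is bounded on $L^1(\Omega)$, and H\"older's inequality gives
\begin{equation}\label{eq:green}
\|Gf\|_\infty\le C\|f\|_p\qquad\text{for }p>\tfrac N{2s}.
\end{equation}
Iterating Young's inequality in $\Phi_1=\lambda_1G\Phi_1$ shows that $\Phi_1$ is bounded.

We use the usual gradient flow formulation \cite{Brezis}, as in \cite[Section 2.1]{BGI}. The isometry $\A^{-1}:H^*\to H$ agrees with $G$ on $X$, and $\|f\|_{H^*}^2=\int_\Omega f\,Gf\dx$ for $f\in L^2(\Omega)$. In particular, \eqref{eq:green} gives $L^p(\Omega)\subset H^*$ for $p>\frac N{2s}$. The energy $\Es(u)=\frac1{1+m}\int_\Omega|u|^{1+m}\dx$ is convex and lower semicontinuous on $H^*$. Its subdifferential is $u\mapsto\A u^m$, with domain $\{u\in X:u^m\in H\}$, and on this domain
\begin{equation}\label{eq:mono}
\langle\A u^m-\A v^m,u-v\rangle_{H^*}=\int_\Omega(u^m-v^m)(u-v)\dx\ge0 .
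\end{equation}

\begin{theorem}[Well-posedness; {\cite[Theorems 2.3 and 6.2]{Akagi}, \cite[Theorem 5.10]{LiLiu}}]\label{thm:wp}
For each $u_0\in X$ there is a unique $H^*$-solution. It belongs to $C([0,\infty);H^*)$ and satisfies $\|u(t)\|_{1+m}\le\|u_0\|_{1+m}$.
\end{theorem}

\section{Discretized problem}

\subsection{The scheme}

Define the Gr\"unwald--Letnikov weights by
\[
k_0=1,\qquad k_n=\prod_{j=1}^n\Big(1-\frac\alpha j\Big),\qquad b_n=k_{n-1}-k_n=\frac{\alpha k_{n-1}}n>0\qquad(n\ge1).
\]
Then $\sum_{i=1}^{n-1}b_i=1-k_{n-1}$, and $1-\sum_{i\ge1}b_i\zeta^i=(1-\zeta)^\alpha$ for $|\zeta|<1$. Bernoulli's inequalities $(1-\frac1j)^\alpha\le1-\frac\alpha j\le(1+\frac1j)^{-\alpha}$ and Gauss's product formula for $\Gamma$ give
\begin{equation}\label{eq:weights}
(1-\alpha)\,n^{-\alpha}\le k_n\le(n+1)^{-\alpha},\qquad \lim_{n\to\infty}n^\alpha k_n=\frac1{\Gamma(1-\alpha)} .
\end{equation}
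Given $\tau>0$ and $u_0\in X$, we define $u_n\in X$ for $n\ge1$ by
\begin{equation}\label{eq:scheme}
u_n+\tau^\alpha\A u_n^m=k_{n-1}u_0+\sum_{j=1}^{n-1}b_{n-j}u_j .
\end{equation}
The right side $f_n$ is a convex combination of $u_0,\dots,u_{n-1}$, and $u_n$ is the unique minimizer of $\frac12\|u-f_n\|_{H^*}^2+\tau^\alpha\Es(u)$. Note that $\A u_n^m=\tau^{-\alpha}(f_n-u_n)\in X\subset L^1(\Omega)$.

\subsection{Discrete comparison principle}

Assumption \eqref{K} enters only through the next lemma.

\begin{lemma}[Domination principle]\label{lem:dom}
Let $g\in L^1(\Omega)$. If $Gg\le0$ on $\{g>0\}$, then $Gg\le0$ in $\Omega$.
\end{lemma}

\begin{proof}
Take $h(r)=\sqrt{1+r_+^2}-1$. For bounded $g$, \eqref{K} gives
\[
\lambda_1\int_\Omega h(Gg)\,\Phi_1\dx\le\int_\Omega h'(Gg)\,g\,\Phi_1\dx .
\]
This extends to $g\in L^1(\Omega)$ by density, since $h'$ is bounded and continuous, $\Phi_1$ is bounded, and $G$ is bounded on $L^1(\Omega)$. By hypothesis $h'(Gg)\,g\le0$. Hence $h(Gg)=0$, that is, $Gg\le0$.
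\end{proof}

\begin{corollary}\label{cor:comp}
Let $w_i^m=Gg_i$ with $g_i\in L^1(\Omega)$, $i=1,2$. If $w_1+\tau^\alpha g_1\le w_2+\tau^\alpha g_2$, then $w_1\le w_2$. Consequently, \eqref{eq:scheme} preserves the order of the data, and $u_0\ge0$ implies $u_n\ge0$.
\end{corollary}

\begin{proof}
On $\{g_1>g_2\}$ we have $w_1<w_2$, so $G(g_1-g_2)<0$ there. Lemma \ref{lem:dom} gives $w_1^m\le w_2^m$ in $\Omega$. The second assertion follows by induction on $n$, because the weights in \eqref{eq:scheme} are positive.
\end{proof}

\subsection{Discrete pointwise estimate}

\begin{proposition}\label{prop:key}
If $u_0\ge0$, then for all $n\ge1$
\begin{equation}\label{eq:key}
k_{n-1}\,(Gu_0-Gu_n)\le\tau^\alpha u_n^m\le A\,k_n\,Gu_0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $U=Gu_0$, $v_n=\tau^\alpha u_n^m\ge0$ and $d_n=G(u_{n-1}-u_n)$. After summation by parts, \eqref{eq:scheme} reads $\tau^\alpha\A u_n^m=\sum_{j=1}^nk_{n-j}(u_{j-1}-u_j)$. Hence
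\begin{equation}\label{eq:dual}
v_n=\sum_{j=1}^nk_{n-j}\,d_j,\qquad\text{while}\qquad\sum_{j=1}^nd_j=U-Gu_n\le U .
\end{equation}
For $1\le j<n$ we have $(n-\alpha)k_{n-j-1}-nk_{n-j}=nb_{n-j}-\alpha k_{n-j-1}=j\,b_{n-j}$. Computing $(n-\alpha)v_{n-1}-nv_n$ from \eqref{eq:dual}, we obtain for $n\ge2$
\begin{equation}\label{eq:identity}
n\,d_n=R_n+n\,(v_n-v_{n-1}),\qquad\text{where}\quad R_n=\alpha v_{n-1}+\sum_{j=1}^{n-1}b_{n-j}\,j\,d_j .
\end{equation}
We prove by induction that, for all $n\ge1$,
\begin{equation}\label{eq:claim}
({\rm I}_n)\quad 0\le n\,d_n\le AU,\qquad\qquad({\rm II}_n)\quad v_n\le Ak_nU .
\end{equation}
Statement $({\rm I}_1)$ holds because $0\le v_1=d_1\le U$.

\medskip
\noindent$\bullet$ \textbf{Step 1.} \emph{$({\rm I}_1),\dots,({\rm I}_n)$ imply $({\rm II}_n)$.}
Let $r=\lfloor n/A\rfloor$, and note that $r\le n/2$. We split the first sum in \eqref{eq:dual} at $j=n-r$.

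For $j\le n-r$ we have $k_{n-j}\le k_r\le(A/n)^\alpha$, and these $d_j$ add up to at most $U$. For $j>n-r$ we have $d_j\le2AU/n$, and the weights add up to $\sum_{i<r}k_i\le r^{1-\alpha}/(1-\alpha)$ by \eqref{eq:weights}. Therefore
\[
v_n\le\Big(\frac An\Big)^\alpha U+\frac{2A}n\,\frac{(n/A)^{1-\alpha}}{1-\alpha}\,U
\le\frac{3A^\alpha}{1-\alpha}\,n^{-\alpha}U=(1-\alpha)A\,n^{-\alpha}U\le Ak_nU .
\]
The equality is the definition of $A$.

\medskip
\noindent$\bullet$ \textbf{Step 2.} \emph{For $n\ge2$, $({\rm I}_1),\dots,({\rm I}_{n-1})$ and $({\rm II}_{n-1})$ imply $({\rm I}_n)$.}
The hypotheses give
\[
0\le R_n\le\alpha Ak_{n-1}U+(1-k_{n-1})AU\le AU .
\]
Since $v_n-v_{n-1}$ has the sign of $u_n-u_{n-1}$, identity \eqref{eq:identity} yields
\[
d_n\ge0\quad\text{on }\{u_n>u_{n-1}\},\qquad\qquad n\,d_n\le AU\quad\text{on }\{u_n<u_{n-1}\}.
\]
Lemma \ref{lem:dom} extends both inequalities to all of $\Omega$. For the first, take $g=u_n-u_{n-1}$, so that $Gg=-d_n$. For the second, take $g=n(u_{n-1}-u_n)-Au_0$. Then $Gg=nd_n-AU$, and $\{g>0\}\subset\{u_n<u_{n-1}\}$ because $u_0\ge0$.

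\medskip
This proves \eqref{eq:claim}, and with it the upper bound in \eqref{eq:key}. The lower bound follows from \eqref{eq:dual}, since $d_j\ge0$ and $k_{n-j}\ge k_{n-1}$.
\end{proof}

Observe that the proof uses nothing about the function $r\mapsto r^m$ except that it is increasing and vanishes at zero.

\section{Continuous problem}

\subsection{Convergence of the scheme}

Fix $T>0$, let $\tau=T/M$ with $M\in\mathbb N$, and set $u^\tau(t)=u_n$ for $(n-1)\tau<t\le n\tau$.

\begin{lemma}\label{lem:conv}
Every sequence of such steps $\tau\to0$ has a subsequence along which $u^\tau\to u$ and $Gu^\tau\to Gu$ a.e.\ in $(0,T)\times\Omega$.
\end{lemma}

\begin{proof}
We work in $\mathcal H=L^2(0,T;H^*)$ and extend its elements by zero to $t\le0$. With
\[
D_\tau g(t)=\tau^{-\alpha}\Big(g(t)-\sum_{i\ge1}b_i\,g(t-i\tau)\Big),
\]
the scheme reads $D_\tau(u^\tau-u_0)=-\A(u^\tau)^m$. Shifts are contractions of $\mathcal H$, and those with $i\ge M$ vanish. So \eqref{eq:weights} gives
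\begin{equation}\label{eq:coer}
\langle D_\tau g,g\rangle_{\mathcal H}\ge\tau^{-\alpha}k_{M-1}\|g\|_{\mathcal H}^2\ge(1-\alpha)T^{-\alpha}\|g\|_{\mathcal H}^2 .
\end{equation}

Let $f=\Dc u\in\mathcal H$, extended by zero to $t>T$, and let $\ell(t)=t^{\alpha-1}/\Gamma(\alpha)$. Since $k*\ell=1$, we have $u-u_0=\ell*f$ on $(0,T)$. The Laplace transform of $D_\tau(\ell*f)$ is
\[
\Big(\frac{1-e^{-\tau z}}{\tau}\Big)^\alpha z^{-\alpha}\,\hat f(z).
\]
On the line ${\rm Re}\,z=1$, the factor in front of $\hat f$ has modulus at most $1$ and tends to $1$ as $\tau\to0$. By Plancherel's theorem and dominated convergence, $\varepsilon_\tau:=f-D_\tau(u-u_0)\to0$ in $\mathcal H$.

The error $e=u^\tau-u$ solves $D_\tau e+\A(u^\tau)^m-\A u^m=\varepsilon_\tau$. Taking the scalar product with $e$ and using \eqref{eq:coer} and \eqref{eq:mono}, we get
\[
(1-\alpha)T^{-\alpha}\|e\|_{\mathcal H}^2+\int_0^T\!\!\int_\Omega\big((u^\tau)^m-u^m\big)(u^\tau-u)\dx\dt\le\|\varepsilon_\tau\|_{\mathcal H}\|e\|_{\mathcal H}.
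\]
Hence both terms on the left tend to zero. The first gives $Gu^\tau\to Gu$ in $L^2((0,T)\times\Omega)$. In the second, the nonnegative integrand tends to zero a.e.\ along a subsequence. This forces $u^\tau\to u$ a.e., because $r\mapsto r^m$ is strictly increasing.
\end{proof}

\subsection{Comparison principle and pointwise estimate}\label{sec:limit}

\begin{proof}[Proof of Theorems \ref{thm:comp} and \ref{thm:main}]
For fixed $t$ and $n=\lceil t/\tau\rceil$, both $\tau^{-\alpha}k_{n-1}$ and $\tau^{-\alpha}k_n$ tend to $k(t)$, by \eqref{eq:weights}. So Lemma \ref{lem:conv} turns Corollary \ref{cor:comp} and Proposition \ref{prop:key} into the comparison principle and \eqref{eq:main}, for a.e.\ $t>0$.

It remains to include the exceptional times. By Theorem \ref{thm:wp}, $u$ is weakly continuous in $L^{1+m}(\Omega)$ and $Gu$ is continuous in $L^2(\Omega)$. Given $t>0$, choose non-exceptional times $t_i\to t$ with $Gu(t_i)\to Gu(t)$ a.e. Each of our inequalities bounds $u(t_i)$, or $u(t_i)-\tilde u(t_i)$, on one side by a sequence that converges a.e. Such bounds pass to weak limits by Mazur's lemma.

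Finally, let $u_0\ge0$, $m\ne1$ and $\lambda>1$. As in \cite{BC,BGI}, the function $\lambda^{\alpha/(m-1)}u(\lambda t)$ is the solution with datum $\lambda^{\alpha/(m-1)}u_0$. By comparison it lies above $u(t)$ if $m>1$ and below $u(t)$ if $m<1$. This is the time monotonicity.
\end{proof}

\section{Smoothing effects}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We have $|u_0|\in L^p(\Omega)\subset X$. Let $\bar u$ be the solution with datum $|u_0|$. Since the equation is odd, comparison gives $|u|\le\bar u$. By \eqref{eq:main},
\begin{equation}\label{eq:signed}
|u(t)|^m\le A\,k(t)\,G|u_0| ,
\end{equation}
and \eqref{eq:green} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdry}]
By \eqref{G2}, $\GG(x,y)\le C\delta(x)^\gamma|x-y|^{2s-\gamma-N}$. H\"older's inequality gives $G|f|\le C\|f\|_p\,\delta^\gamma$ for $p>\frac N{2s-\gamma}$, so the upper bound follows from \eqref{eq:signed}.

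For the lower bound put $\rho=\delta^{\gamma/m}$ and $S=(G\rho)^{1/m}$. The estimate just proved and the left side of \eqref{G2} give $c\,\delta^\gamma\le G\rho\le C\delta^\gamma$. In particular $S\le C_*\rho$ for some constant $C_*$. Fix $T>0$ and define $\theta>0$ by
\[
\theta^m=\min\Big\{\Big(\frac a{2C_*}\Big)^m,\ \frac a2\,(1-\alpha)\,T^{-\alpha}\Big\}.
\]
Then $u_0-\theta S\ge\frac a2\rho$, and $\frac a2k_{n-1}\ge\tau^\alpha\theta^m$ whenever $n\tau\le T$, by \eqref{eq:weights}. If $n\tau\le T$ and $u_j\ge\theta S$ for $1\le j<n$, then \eqref{eq:scheme} gives
\[
u_n+\tau^\alpha\A u_n^m\ge\theta S+k_{n-1}(u_0-\theta S)\ge\theta S+\tau^\alpha\theta^m\rho .
\]
Since $(\theta S)^m=G(\theta^m\rho)$, Corollary \ref{cor:comp} yields $u_n\ge\theta S$. By induction this holds for all $n\tau\le T$. Passing to the limit as in Section \ref{sec:limit}, we get $u^m(T)\ge\theta^mG\rho\ge c_0\,\delta^\gamma/(1+T^\alpha)$.
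\end{proof}

\section{Sharp time decay of \texorpdfstring{$L^q$}{Lq}-norms}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Since $\|u\|_1\le|\Omega|^{1-1/q}\|u\|_q\le|\Omega|\,\|u\|_\infty$, the upper bound is Theorem \ref{thm:smooth}. For the same reason it suffices to bound $Z=(1+t^{\alpha/m})\|u(t)\|_1$ from below.

Multiply the left inequality in \eqref{eq:main} by $\lambda_1\Phi_1/k(t)$, integrate, and use $\lambda_1G\Phi_1=\Phi_1$. This gives
\[
\int_\Omega u_0\Phi_1\dx\le\|\Phi_1\|_\infty\Big(\|u(t)\|_1+\lambda_1\Gamma(1-\alpha)\,t^\alpha\!\int_\Omega u^m(t)\dx\Big).
\]
If $m\le1$, H\"older's inequality gives $t^\alpha\int_\Omega u^m(t)\dx\le|\Omega|^{1-m}Z^m$. If $m>1$, Theorem \ref{thm:smooth} gives
\[
t^\alpha\int_\Omega u^m(t)\dx\le t^\alpha\|u(t)\|_\infty^{m-1}\|u(t)\|_1\le C\|u_0\|_p^{(m-1)/m}\,Z .
\]
In both cases $0<\int_\Omega u_0\Phi_1\dx\le C\big(Z+Z^{\min\{m,1\}}\big)$, with $C$ independent of $t$. Hence $Z$ is bounded below by a positive constant.
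\end{proof}

\section{Open questions}

\noindent i) \textbf{The best constant.} We have not tried to optimize $A$. What is the smallest constant for which the upper bound in \eqref{eq:main} holds for all $m>0$ and all admissible $\A$?

\medskip
\noindent ii) \textbf{Other memory kernels.} Identity \eqref{eq:identity} reflects the homogeneity of $k$. For which other kernels does \eqref{eq:main} remain true?

\end{document}
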